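\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate[0]{label=(\alph*)}

\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\bp{\mathbf{p}}
\newcommand\bu{\mathbf{u}}
\newcommand\bP{\mathbf{P}}
\newcommand\bL{\mathbf{L}}
\newcommand\ee{\varepsilon}
\newcommand\hl{\widehat{\lambda}}
\newcommand\lm{\widehat{\lambda}_{\min}}
\newcommand\FF{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{The joint spectrum of three exponents\\ of simultaneous rational approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

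\begin{document}
\maketitle

\begin{abstract}
\noindent Po\"els attached to pairs of real numbers an exponent $\lm$, which complements the ordinary and uniform exponents $\lambda$ and $\hl$, and he found the spectrum of $(\lambda,\lm)$. We find this spectrum for $n$ real numbers, for every $n\ge2$, and we determine the spectrum of the triple $(\lambda,\hl,\lm)$ for $n=2$ and $n=3$. The latter has gaps. For every $n$ we give the exact condition on $(\lambda,\hl)$ under which gaps occur, we locate all those above $\hl^2/\lambda$, and we locate all of them when the Marnat--Moshchevitin inequality is close to an equality. The spectrum of the triple is never semi-algebraic.
\end{abstract}

{\footnotesize \textbf{MSC 2020}: 11J13 (Primary), 11H06, 11J82 (Secondary).

\textbf{Keywords}: simultaneous approximation, Diophantine exponents, spectra, parametric geometry of numbers.}

\section{Introduction}

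Let $n\ge 2$ and $\xi=(\xi_1,\dots,\xi_n)\in\RR^n$. We always assume that $1,\xi_1,\dots,\xi_n$ are linearly independent over $\QQ$. The \textsl{spectrum} of a family of exponents is the set of its values at such points. All our exponents come from one problem.

\medskip
\noindent\textbf{Problem $E_{\nu,\mu,X}$:} For $\nu,\mu\ge0$ and $X>1$, find $\bp=(p_0,\dots,p_n)\in\ZZ^{n+1}$ with
\[
1\le |p_0|\le X\quad\text{and}\quad \Delta(\bp):=\max_{1\le i\le n}|p_0\xi_i-p_i|\le\min(X^{-\nu},|p_0|^{-\mu}).
\]
The ordinary exponent $\lambda(\xi)$ is the supremum of the $\nu$ such that $E_{\nu,0,X}$ is solvable for arbitrarily large $X$. For $0\le\mu<\lambda(\xi)$, let $\hl_\mu(\xi)$ be the supremum of the $\nu$ such that $E_{\nu,\mu,X}$ is solvable for all large $X$. Then $\hl=\hl_0$ is the uniform exponent, and
\[
\lm(\xi)=\lim_{\mu\to\lambda(\xi)^-}\hl_\mu(\xi)\ \le\ \hl(\xi).
\]
Po\"els \cite{Po} defined $\lm$ for $n=2$, extending an exponent of Fischler \cite{Fi}. His main theorem gives the spectrum of $(\lambda,\lm)$ for $n=2$. In \cite[\S5]{Po} he asked for this spectrum in arbitrary dimension, and for the spectra of $(\hl,\lm)$ and $(\lambda,\hl,\lm)$ when $n=2$. Our first two theorems answer these questions.

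\begin{Thm}\label{thm:pairs}
For each $n\ge2$, the spectrum of $(\lambda,\lm)$ consists of $(1/n,1/n)$ and of the pairs $(\lambda,\ell)$ with
\[
\frac1n<\lambda\le+\infty,\qquad \ell\ge0,\qquad \ell+\frac{\ell^2}{\lambda}+\dots+\frac{\ell^n}{\lambda^{n-1}}\le1 .
\]
The spectrum of $(\hl,\lm)$ consists of the pairs $(\alpha,\ell)$ with $1/n\le\alpha\le1$ and $0\le\ell\le\alpha$.
\end{Thm}

\begin{Thm}\label{thm:two}
For $n=2$, the spectrum of $(\lambda,\hl,\lm)$ consists of the triples $(\lambda,\alpha,\ell)$ with $1/2\le\alpha\le1$ which satisfy one of the following conditions:
\begin{enumerate}
\item $\alpha/(1-\alpha)\le\lambda\le+\infty$ and $0\le \ell\le\alpha$;
\item $\alpha^2/(1-\alpha)<\lambda<\alpha/(1-\alpha)$, and either $\ell=0$ or, for some integer $k\ge0$,
\[
\lambda\Big(\frac{\alpha}{\lambda(1-\alpha)}-1\Big)^{k+1}\le\ell\le\alpha\Big(\frac{1-\alpha}{\alpha}\Big)^k;
\]
\item $\lambda=\alpha^2/(1-\alpha)<+\infty$ and $\ell=\alpha$.
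\end{enumerate}
\end{Thm}

\noindent For example, when $\lambda=1$ and $\hl=3/5$, the values of $\lm$ form the set $[0,2/5]\cup[1/2,3/5]$.

\medskip
We turn to the triple in arbitrary dimension. By a theorem of Marnat and Moshchevitin \cite{MM}, due to Laurent \cite{La} for $n=2$, the spectrum of $(\lambda,\hl)$ consists of the pairs $(\lambda,\alpha)$ with
\begin{equation}\label{eq:MM}
\frac1n\le\alpha\le1,\qquad\alpha\le\lambda\le+\infty,\qquad \ee:=1-\Big(\alpha+\frac{\alpha^2}{\lambda}+\dots+\frac{\alpha^n}{\lambda^{n-1}}\Big)\ge0 .
\end{equation}
So we have to describe, for each such pair, the non-empty set
\[
\FF=\FF(\lambda,\alpha)=\big\{\alpha/\lm(\xi)\;\big|\;\lambda(\xi)=\lambda,\ \hl(\xi)=\alpha\big\}\subset[1,+\infty].
\]
When $\lambda$ is finite, we put $g=\lambda/\alpha$ and $\delta=1-g(1-\alpha)$, and we define
\begin{align*}
\rho_j&=1-\alpha\sum_{i=0}^{n-j-1}g^{-i},&\sigma_j&=\delta\sum_{i=0}^{j-1}g^i&&(0\le j\le n),\\
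u_j&=\frac{\rho_j}{\sigma_j},& v_j&=g\,\frac{1-\rho_j}{1-\sigma_j}&&(1\le j<n),
\end{align*}
with the convention $u_j=+\infty$ if $\delta\le0$. If $\delta>0$, we also set $U_k=g^k$ for $k<0$, $V_k=g^k$ for $k\le0$, and
\[
\frac1{U_k}=\frac{\delta}{1-\delta}\sum_{i=1}^{n-1}\frac1{U_{k-i}}\quad(k\ge0),\qquad
V_k=\frac{\alpha}{1-\alpha}\sum_{i=1}^{n-1}V_{k-i}\quad(k\ge1).
\]
An interval $(a,b)$ is empty if $a\ge b$.

\begin{Thm}\label{thm:main}
Let $n\ge2$ and let $(\lambda,\alpha)$ satisfy \eqref{eq:MM}. If $\lambda=+\infty$, then $\FF=[1,+\infty]$. If $\lambda<+\infty$ and $\ee=0$, then $\FF=\{1\}$. If $\lambda<+\infty$ and $\ee>0$, the following holds.
\begin{enumerate}
\item The set $\FF$ contains a neighbourhood of $+\infty$, and $\FF\cap[1,g]=[1,g]\setminus\bigcup_{j=1}^{n-1}(u_j,v_j)$.
\item We have $\FF=[1,+\infty]$ if and only if $u_{\lfloor n/2\rfloor}\ge v_{\lfloor n/2\rfloor}$.
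\item If $n=2$ and $\delta>0$, or if $n\ge3$ and $u_1<v_2$, then $\FF=[1,+\infty]\setminus\bigcup_{k\ge0}(U_k,V_{k+1})$.
\end{enumerate}
\end{Thm}

\noindent For fixed $g>1$, the hypothesis of (c) holds as soon as $\ee$ is small. For $n=3$, the cases not covered by (b) and (c) are settled as follows.

\begin{Thm}\label{thm:three}
Let $n=3$, $\lambda<+\infty$, $\ee>0$ and $v_2\le u_1<v_1$. Put $V^*=\alpha v_2/(1-\alpha-\delta v_2)$. Then
\[
\FF=\begin{cases}
\{u_1\}\cup\big([1,+\infty]\setminus\bigcup_{k\ge0}(U_k,V_{k+1})\big)&\text{if } v_2=u_1,\\[2pt]
[1,+\infty]\setminus\big((u_2,v_2)\cup(u_1,v_1)\cup(U_1,V^*)\big)&\text{if } v_2<u_1.
\end{cases}
\]
\end{Thm}

\noindent For $n\ge4$ our description of the spectrum of the triple is not complete: when neither (b) nor (c) gives $\FF$, a bounded part of $(g,+\infty)$ is left undecided.

\begin{Cor}\label{cor}
For each $n\ge2$, the part of the spectrum of $(\lambda,\hl,\lm)$ lying in $\RR^3$ is neither closed nor semi-algebraic.
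\end{Cor}

\noindent By contrast, Roy \cite{Ro3} showed that spectra of exponents of the classical kind are compact, and semi-algebraic when $n=2$. For such exponents, Rivard-Cooke and Roy \cite{RR1} found non-semi-algebraic spectra in higher dimension. The closest earlier result on the mechanism behind our gaps is due to Nguyen, Po\"els and Roy \cite[Theorem 1.4]{NPR}. They showed that, for small $\ee$, the logarithmic sizes of suitable best approximations nearly form a geometric progression of ratio $g$. The rigidity at $\ee=0$ in Theorem~\ref{thm:main} is a form of their result.

Section~\ref{sec:pgn} translates the problem into one about certain sequences in $\RR^n$, which we call chains. In Section~\ref{sec:gaps} we find values that $\FF$ omits, and in Section~\ref{sec:cons} we construct chains. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:final} lists what remains open.

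\section{Parametric geometry of numbers}\label{sec:pgn}

\subsection{The setting}

We use the theory of Schmidt and Summerer \cite{SS} in the form given by Roy \cite{Ro1,Ro2}. For non-zero $\bu\in\RR^{n+1}$ and $q\ge0$, let $L_1(q)\le\dots\le L_{n+1}(q)$ be the logarithms of the successive minima, with respect to $\ZZ^{n+1}$, of the convex body $\|\bp\|\le1$, $|\bp\cdot\bu|\le e^{-q}$. Put $\bL_\bu=(L_1,\dots,L_{n+1})$. The function $L_1$ is unbounded exactly when the coordinates of $\bu$ are linearly independent over $\QQ$. Rescaling $\bu$ changes $\bL_\bu$ by a bounded amount, so we may then take $\bu=(1,\xi)$. Mahler's duality gives
\begin{equation}\label{eq:mahler}
L_{n+1}(q)=\max_{\bp\in\ZZ^{n+1}\setminus\{0\}}\min\big(-\log\|\bp\wedge\bu\|,\;q-\log\|\bp\|\big)+O(1).
\end{equation}

An \textsl{$(n+1)$-system} is a continuous piecewise linear map $\bP=(P_1,\dots,P_{n+1})$ on a half-line $[q_0,+\infty)$ with three properties. First, $0\le P_1\le\dots\le P_{n+1}$ and $\sum_iP_i(q)=q$. Second, on each interval of linearity one component rises with slope $1$ and the others are constant. Third, if $P_r$ rises just before $q$ and $P_s$ just after $q$, with $r<s$, then $P_r(q)=\dots=P_s(q)$.

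\begin{Thm}[Roy \cite{Ro1}, see {\cite[Theorem 4.2]{Ro2}}]\label{thm:roy}
Each map $\bL_\bu$ differs from some $(n+1)$-system by a bounded function, and each $(n+1)$-system differs from some $\bL_\bu$ by a bounded function.
\end{Thm}

\subsection{Formulation in terms of chains}

We cut a system into intervals and record which components move on each of them, in the spirit of Rivard-Cooke and Roy \cite{RR2}.

\begin{Def}
A \textsl{state} is a point $x\in\RR^n$ with $0<x_1\le\dots\le x_n$. We write
\[
S_j(x)=x_1+\dots+x_j,\qquad S(x)=S_n(x),\qquad R_j(x)=S(x)-S_j(x)\qquad(0\le j\le n).
\]
A \textsl{step of type $j$}, where $1\le j\le n$, is a pair of states $x\to x'$ with
\[
x'_i=x_i\quad(i<j),\qquad x'_i\ge x_{i+1}\quad(j\le i<n),\qquad x'_n\ge x_n .
\]
A \textsl{chain} is a sequence of steps $x^{(0)}\to x^{(1)}\to\cdots$, each with a specified type, along which the first coordinate tends to infinity.
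\end{Def}

No coordinate decreases along a chain, and infinitely many steps have type $1$. A step of type $>j$ preserves $S_j$, whereas
\begin{equation}\label{eq:R}
R_{j-1}(x')\ge R_j(x)+x'_n\qquad\text{if $x\to x'$ has type $\le j$.}
\end{equation}
Given a chain, put $s_m=S(x^{(m)})$ and $h_m=x_n^{(m)}$, and define
\[
\lambda=\limsup_{m\to\infty} h_m/s_{m-1},\qquad \hl=\liminf_{m\to\infty} h_m/s_m .
\]
For $0\le\mu<\lambda$, a step $x\to x'$ is \textsl{$\mu$-good} if $x'_n\ge\mu S(x)$. A \textsl{$\mu$-run} is a portion $x\to x'\to\dots\to x^*$ of the chain which begins with a $\mu$-good step and stops just before the next one. Its \textsl{length} is $\hl S(x^*)/x'_n$. We let $\hl_\mu$ be the lower limit of $x'_n/S(x^*)$ over the successive $\mu$-runs, and we set $\lm=\lim_{\mu\to\lambda^-}\hl_\mu$. Thus
\begin{equation}\label{eq:length}
\hl/\lm=\lim_{\mu\to\lambda^-}\big(\text{upper limit of the lengths of the $\mu$-runs}\big).
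\end{equation}
The next statement adapts \cite[\S\S2--3]{Po} to this language.

\begin{Prop}\label{prop:chains}
The spectrum of $(\lambda,\hl,\lm)$ is the set of triples attached to chains.
\end{Prop}

\begin{proof}
Let $\bP$ be a system with $P_1$ unbounded. After discarding an initial interval, let $q_0<q_1<\cdots$ be the points where $P_{n+1}$ starts to rise. There $P_n=P_{n+1}$. Put $x^{(m)}=(P_1(q_m),\dots,P_n(q_m))$, and let $j\le n$ be the least index such that $P_j$ is not constant on $[q_{m-1},q_m]$. If $j\le i<n$, the index of the rising component passes from $\le i$ to $>i$ at some $q\in(q_{m-1},q_m]$. Hence $P_i(q_m)\ge P_i(q)=P_{i+1}(q)\ge P_{i+1}(q_{m-1})$. So $x^{(m-1)}\to x^{(m)}$ is a step of type $j$, and we obtain a chain.

Conversely, let $x\to x'$ be a step of type $j$. Starting from $(x_1,\dots,x_n,x_n)$, raise $P_{n+1},\dots,P_{j+1}$ in turn to the values $x'_n,\dots,x'_j$. Then let the $j$-th coordinate grow from $x_j$ to $x'_n$, always listing the coordinates in non-decreasing order. We reach $(x'_1,\dots,x'_n,x'_n)$, and the last component to move ends at the level of $P_{n+1}$. So the pieces attached to the steps of a chain glue into a system with $P_1$ unbounded.

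In both constructions $q_m=s_m+h_m$, and $P_{n+1}(q)=\min(h_m,q-s_{m-1})$ on $[q_{m-1},q_m]$. Therefore
\begin{equation}\label{eq:top}
P_{n+1}(q)=\max_{m\ge1}\min(h_m,\,q-s_{m-1}).
\end{equation}
By Theorem~\ref{thm:roy}, it remains to compare the exponents of the chain with those of $\xi$ when $\bL_\bu-\bP$ is bounded and $\bu=(1,\xi)$. We have $\|\bp\wedge\bu\|\asymp\Delta(\bp)$, and $\|\bp\|\asymp|p_0|$ when $\Delta(\bp)$ is small. Comparing \eqref{eq:mahler} and \eqref{eq:top} at $q=s_{m-1}+h_m$, we find for each large $m$ a point $\bp$ with $p_0\neq0$,
\[
\log|p_0|\le s_{m-1}+O(1)\quad\text{and}\quad-\log\Delta(\bp)\ge h_m-O(1).
\]
In the same way, each non-zero $\bp$ with $\Delta(\bp)$ small gives an $m$ with $s_{m-1}\le\log|p_0|+O(1)$ and $h_m\ge-\log\Delta(\bp)-O(1)$. The exponents of the chain are obtained from the definitions of the introduction by replacing $(\log|p_0|,-\log\Delta(\bp))$ with $(s_{m-1},h_m)$. The bounded errors are absorbed by decreasing $\nu$ slightly, and also $\mu$ if $\mu>0$. So $\lambda$ and $\hl$ agree, and for $\mu'<\mu$ each version of $\hl_\mu$ is at most the other version of $\hl_{\mu'}$. Hence $\lm$ agrees as well.
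\end{proof}

\section{Forbidden values}\label{sec:gaps}

\subsection{The constants}

Let $0<\alpha<1$ and $\alpha<\lambda<+\infty$, with $\ee\ge0$. We have $\rho_0=\ee$, $\rho_{n-1}=1-\alpha$, $\rho_n=1$, and
\begin{equation}\label{eq:rec}
\rho_j=\delta+g\rho_{j-1},\qquad\sigma_j=\delta+g\sigma_{j-1},\qquad\rho_j-\sigma_j=g^j\ee,\qquad v_j=\frac{1-\rho_j}{1-\alpha-\sigma_{j-1}} .
\end{equation}

\begin{Lem}\label{lem:const}
Suppose that $\delta>0$.
\begin{enumerate}
\item The numbers $u_j$ and $v_j$ are non-increasing in $j$. If $\ee=0$ they equal $1$ and $g$ respectively. Otherwise $u_j>1$ and $v_j<g$.
\item If $u_j<v_j$, then the same holds with $j$ replaced by $n-j$ or by $\lfloor n/2\rfloor$.
\item If $n\ge3$ and $u_1<v_2$, then $u_{j-1}<v_j$ for $2\le j<n$.
\item We have $U_0=u_{n-1}$, $V_1=v_1$, $U_{k+1}\ge gU_k$ and $v_1V_k\le V_{k+1}\le gV_k$. The last inequality is strict if $\ee>0$ and $k\ge0$.
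\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from $u_j=1+\ee g^j/\sigma_j$ and $g/v_j=1+\ee g^j/(1-\rho_j)$. Clearing denominators and using \eqref{eq:rec}, we find
\begin{align*}
u_j<v_j&\iff (g-1)\ee<\lambda\delta(1-g^{-j})(1-g^{j-n}),\\
u_{j-1}<v_j&\iff(1-\alpha)(g-1)\ee<\alpha\delta(1-g^{1-j})(1-g^{j-n}).
\end{align*}
The right-hand members are concave in $j$, and symmetric about $n/2$ and $(n+1)/2$ respectively. This gives (b) and (c). The values of $U_0$ and $V_1$ come from the definitions. The inequalities in (d) follow by induction, since the recurrences have positive coefficients.
\end{proof}

\subsection{Bounded chains}

A finite or infinite sequence of steps is \textsl{$(\lambda,\alpha)$-bounded} if all its states satisfy $x_n\ge\alpha S(x)$ and all its steps satisfy $x'_n\le\lambda S(x)$. Then $S(x')\le gS(x)$ at each step. For a step of type $\le j$, inequality \eqref{eq:R} yields
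\begin{equation}\label{eq:S}
S_{j-1}(x')\le(1-\alpha)S(x')-R_j(x)\le S_j(x)-\delta S(x).
\end{equation}

\begin{Lem}\label{lem:box}
In a $(\lambda,\alpha)$-bounded chain, and for $0\le j\le n$, all states satisfy $S_j\ge\sigma_jS$, and all but finitely many satisfy $S_j\le\rho_jS$.
\end{Lem}

\begin{proof}
For the first claim we may assume $\delta>0$. We use induction on $j$, the case $j=0$ being trivial. Given $x$, let $y\to y'$ be the first step of type $\le j$ from $x$ on. By \eqref{eq:S},
\[
0\le R_j(y)\le(1-\alpha-\sigma_{j-1})S(y')=(1-\sigma_j)S(y')/g\le(1-\sigma_j)S(y).
\]
Hence $S_j(x)=S_j(y)\ge\sigma_jS(y)\ge\sigma_jS(x)$.

The second claim is trivial for $j=n$. Suppose that it holds for $j$ from some point on. After a later step $x\to x'$ of type $\le j$, inequality \eqref{eq:R} gives
\[
R_{j-1}(x')\ge\big((1-\rho_j)/g+\alpha\big)S(x')=(1-\rho_{j-1})S(x').
\]
Steps of type $>j$ do not increase $S_{j-1}/S$, so the claim holds for $j-1$.
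\end{proof}

\noindent The second claim for $j=0$ is the inequality of \cite{MM}; see \cite{RR2} for an earlier proof of it through systems. Once both bounds of the lemma hold, they combine with \eqref{eq:S} to give, for $1\le j<n$,
\begin{align}
S(x')&\ge v_j\,\frac{R_j(x)}{1-\rho_j}\ge v_jS(x)&&\text{if $x\to x'$ has type $\le j$},\label{eq:v}\\
S(y)&\le u_jS(x)&&\text{if $x,y$ are states of the chain with $S_j(x)=S_j(y)$}.\label{eq:u}
\end{align}

\subsection{Lengths of runs}\label{sec:runs}

Consider a chain with exponents $\lambda$ and $\hl=\alpha$, where $\alpha<\lambda<+\infty$ and $\delta>0$. For small $\eta>0$, we discard an initial segment so that the chain is $(\lambda+\eta,\alpha-\eta)$-bounded and both bounds of Lemma~\ref{lem:box} hold for these parameters. Fix $B>0$, and take a $(\lambda-\eta)$-run $x\to x'\to\dots\to x^*$ of length $T\le B$. We rescale it so that
\[
x'_n=\alpha,\qquad\text{whence}\qquad S(x)=1/g+O(\eta),\qquad S(x^*)=T.
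\]
We write $a\lesssim b$ for $a\le b+O(\eta)$, with a constant independent of $\eta$ and of the run. All coordinates in the run are at most $B$. So Lemma~\ref{lem:box} and \eqref{eq:S}--\eqref{eq:u} hold there, in the sense of $\lesssim$, with the constants attached to $(\lambda,\alpha)$. By \eqref{eq:length}, in order to prove that $\FF$ misses an interval $(A,B)$, it is enough to show that every such run, far enough along the chain, has $T\lesssim A$ or $T\gtrsim B$.

\begin{Lem}\label{lem:gap1}
Let $1\le j<n$. Then $T\lesssim u_j$ or $T\gtrsim v_j$. If $u_j<v_j$ and $\eta$ is small, the initial step $x\to x'$ does not have type $j+1$.
\end{Lem}

\begin{proof}
If the run has no step of type $\le j+1$, then $T\lesssim u_j$ by \eqref{eq:u}. Otherwise let $y\to z$ be the first one, possibly the initial step. As $S_{j+1}(y)=S_{j+1}(x)$, inequalities \eqref{eq:S} and \eqref{eq:R} give
\begin{equation}\label{eq:first}
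S_j(z)\lesssim S_{j+1}(x)-\delta S(x)\lesssim\rho_j,\qquad R_j(z)\ge R_{j+1}(x)+\alpha\gtrsim1-\rho_j .
\end{equation}
If no later step of the run has type $\le j$, then $\sigma_jT\lesssim S_j(x^*)=S_j(z)\lesssim\rho_j$. If there is such a step, then $T\gtrsim v_j$ by \eqref{eq:v}, because $R_j$ never decreases.

Suppose that the initial step has type $j+1$. Then $z=x'$ and $S_j(z)=S_j(x)\lesssim\rho_j/g$. Lemma~\ref{lem:box} gives $\sigma_jR_j(z)\lesssim(1-\sigma_j)S_j(z)$, and with \eqref{eq:first} we get $v_j\lesssim u_j$.
\end{proof}

\begin{Lem}\label{lem:gap2}
Fix $K\ge0$. Suppose that the initial step has type $1$ and that all other steps of the run have type $1$ or $n$. Then $T\lesssim U_K$ or $T\gtrsim V_{K+1}$.
\end{Lem}

\begin{proof}
Let $y^{(i)}\to z^{(i)}$, for $0\le i\le k$, be the steps of type $1$ in the run, and put $y^{(k+1)}=x^*$.

Suppose that $k>K$. Put $\theta_i=z_n^{(i)}/\alpha$ for $i\ge0$ and $\theta_i=g^i$ for $i<0$. For $0\le i\le K+1$ we have
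\[
R_j(z^{(i)})\gtrsim\alpha(\theta_i+\theta_{i-1}+\dots+\theta_{i-n+j+1})\qquad(0\le j<n).
\]
Indeed, for $i=0$ this is the second estimate of \eqref{eq:first}, which is also valid for $j=0$, and \eqref{eq:R} gives the induction step. Taking $j=0$, we get $\theta_i\gtrsim S(z^{(i)})\gtrsim\alpha(\theta_i+\dots+\theta_{i-n+1})$. By induction $\theta_i\gtrsim V_i$, and so $T\ge S(z^{(K+1)})\gtrsim V_{K+1}$.

Suppose now that $k\le K$. Put $t_i=S(y^{(i)})$ for $0\le i\le k+1$, and $t_{k+1+i}=g^iT$ for $i\ge 0$. We claim that
\[
S_j(y^{(i)})\gtrsim\delta(t_i+\dots+t_{i+j-1})\qquad(0\le j\le n,\ 0\le i\le k+1).
\]
For $i=k+1$ this is Lemma~\ref{lem:box}. It follows for smaller $i$ from \eqref{eq:S}, since $S_{j-1}(z^{(i)})=S_{j-1}(y^{(i+1)})$. Taking $j=n$, we get $(1-\delta)t_i\gtrsim\delta(t_{i+1}+\dots+t_{i+n-1})$. We have $t_{k-i}=T/(gU_i)$ for $i<0$, so by induction $t_{k-i}\gtrsim T/(gU_i)$ for $0\le i\le k$. As $t_0\lesssim1/g$, we conclude that $T\lesssim U_k\le U_K$.
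\end{proof}

\section{Constructions}\label{sec:cons}

In this section $(\lambda,\alpha)$ satisfies \eqref{eq:MM} with $\lambda<+\infty$ and $\ee>0$. Thus $g>1$ and $\sigma_n<1$.

\subsection{Blocks}

A state $x$ is \textsl{viable} if
\[
x_n\ge\alpha S(x),\qquad x_n\le\lambda S(x),\qquad S_j(x)\ge\sigma_jS(x)\quad(1\le j\le n).
\]
It is \textsl{strictly viable} if all these inequalities, except possibly the first, are strict. The conditions on $S_j$ are automatic when $\delta\le0$, so we assume $\delta>0$ whenever we check them. By Lemma~\ref{lem:box}, all states of a $(\lambda,\alpha)$-bounded chain are viable.

For viable $x$ we define a step $x\to Wx$ of type $1$ by
\[
Wx=\big(\max(w,x_2),\dots,\max(w,x_n),\lambda S(x)\big),
\]
where $w\in[x_2,\lambda S(x)]$ is chosen so that $S(Wx)=gS(x)$. Such a $w$ exists because $x_1\ge\delta S(x)$ and $n\alpha\ge1$.

Put $a_i=\alpha g^{i-n}$. Let $\omega$ be the unique state with $S(\omega)=1$ and $\omega_i=\max(\omega_1,a_i)$ for all $i$. It exists since $\sum a_i<1\le n\alpha$. It satisfies $\omega_n=\alpha$, $\omega_{i+1}\le g\omega_i$, and
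\begin{equation}\label{eq:omega}
S_i(\omega)\le\rho_i,\quad\text{with equality if $i=n$ or $\omega_{i+1}>\omega_1$.}
\end{equation}
We shall use the following remark, which holds because $x_i/d_i$ is non-increasing.
\begin{itemize}
\item[$(*)$] If $x_{i+1}\le gx_i$ and $d_{i+1}\ge gd_i>0$ for $i<j$, then $S_i(x)/(d_1+\dots+d_i)$ is non-increasing for $1\le i\le j$.
\end{itemize}
It gives $S_i(\omega)/\sigma_i\ge1/\sigma_n>1$, so $\omega$ is strictly viable.

\begin{Lem}\label{lem:W}
Let $x$ be viable.
\begin{enumerate}
\item If $\delta S(x)=d_1\le\dots\le d_n$ and $S_j(x)\ge d_1+\dots+d_j$ for all $j$, then $S_j(Wx)\ge d_2+\dots+d_{j+1}$ for $j<n$.
\item The state $Wx$ is viable, $W^nx$ is a multiple of $\omega$, and $W\omega=g\omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $p<n$ be the last index with $x_{p+1}\le w$. For $p\le j<n$ we have $S_j(Wx)=S_{j+1}(x)-\delta S(x)$. For $0\le j\le p$, the sum $S_j(Wx)=jw$ is linear in $j$, while $d_2+\dots+d_{j+1}$ is convex. This proves (a). The choice $d_j=\delta g^{j-1}S(x)$ shows that $Wx$ is viable.

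The relation $x_i=\max(x_1,a_iS(x))$ holds for $Wx$ at $i=n$. If it holds for $x$ at $i+1$, then it holds for $Wx$ at $i$. This gives the last two assertions.
\end{proof}

A step $x\to x'$ is \textsl{short} if $x'_n<\lambda S(x)$. A step of type $n$ with $x_n\ge\alpha S(x)$ and $x'_n<\lambda S(x')$ can be subdivided into a $(\lambda,\alpha)$-bounded finite sequence of short steps, since $x_n/S(x)$ increases along the segment $[x,x']$.

\begin{Def}
A \textsl{block} is a finite $(\lambda,\alpha)$-bounded sequence $\omega/g\to x'\to\dots\to x^*$ such that $x'_n=\alpha$, all steps but the first are short, and $x^*$ is viable. Its \textsl{length} is $S(x^*)$.
\end{Def}

\begin{Lem}\label{lem:blocks}
\begin{enumerate}
\item If $T\in[1,+\infty]$ is the supremum of a set of lengths of blocks, then $T\in\FF$.
\item If a block of length $r$ ends at a strictly viable state, then, for all $\tilde g<g$ close enough to $g$ and all $k\ge0$, there is a block of length $r\tilde g^{\,k}$.
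\end{enumerate}
\end{Lem}

\begin{proof}
(a) Take a sequence of blocks whose lengths have supremum $T$, and in which every term occurs infinitely often. Follow each block by $n$ applications of $W$. This leads to a multiple of $\omega$, to which we attach a rescaled copy of the next block. We obtain a chain with exponents $\lambda$ and $\alpha$.

The $W$-steps and the initial steps of the blocks are $\mu$-good for all $\mu<\lambda$. So a $\mu$-run is either a single $W$-step, of length $1$, or a part of a block, of length at most $T$. Each given block is a $\mu$-run when $\mu$ is close to $\lambda$. We conclude by \eqref{eq:length} and Proposition~\ref{prop:chains}.

(b) The last state of the block is viable for the pair $(\alpha\tilde g,\alpha)$. Iterating the map $W$ of that pair, we get a $(\lambda,\alpha)$-bounded chain of short steps, each of which multiplies $S$ by $\tilde g$. Its states are viable for $(\lambda,\alpha)$, so we may append its first $k$ steps to the block.
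\end{proof}

\subsection{Two families of blocks}

\begin{Lem}\label{lem:short}
Each $r\in(1,g)$ outside $\bigcup_j(u_j,v_j)$ is the length of a block. If $r$ differs from all the $u_j$ and $v_j$, the block may be chosen to end at a strictly viable state.
\end{Lem}

\begin{proof}
Put $e=1-(1-\alpha)r<\alpha$ and $v_n=0$. By \eqref{eq:rec},
\begin{equation}\label{eq:e}
r\ge v_{i+1}\iff\rho_{i+1}-e\ge r\sigma_i\qquad(0\le i<n),
\end{equation}
and likewise with strict inequalities. Let $j<n$ be the number of coordinates of $\omega$ smaller than $e$. If $j\ge1$, then $S_i(\omega)=\rho_i$ for $i\ge j$, by \eqref{eq:omega}.

\medskip\noindent\textbf{First case.} Suppose that $j=0$ or $r\le u_j$. Then $\rho_{j+1}-e\ge S_j(\omega)\ge r\sigma_j$, so $r\ge v_{j+1}$. Delete $\omega_{j+1}$ from $\omega$ and append $\alpha r$. The resulting state has sum $r-(\omega_{j+1}-e)\le r$. Replace each of its last $n-j$ coordinates by its maximum with a number $w$, so as to get a state $x$ with $S(x)=r$ and $x_{j+1}=w$. Then $\omega\to x$ is a step of type $j+1$, and $x_n=\max(w,\alpha r)$.

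We check that $S_i(x)\ge r\sigma_i$. For $i\le j$ this follows from $(*)$, and for $i=n$ it is clear. Let $p$ be the last index with $x_p=w$. For $p\le i<n$ we have $S_i(x)=\rho_{i+1}-e$ by \eqref{eq:omega}, and \eqref{eq:e} applies. For $j\le i\le p$, we use that $S_i(x)$ is affine in $i$ and $\sigma_i$ is convex.

If $j=0$, then $w\le r/n\le\alpha r$, so the step is short. If $j\ge1$, then $\omega_{j+1}-e<(g-1)\alpha$. For $j\le n-2$ this gives $w<\omega_{j+2}+(g-1)\alpha\le\lambda$, and the step is short again. For $j=n-1$ it gives $x_n<\alpha r+(g-1)\alpha<\lambda r$, so the step, of type $n$, can be subdivided into short steps. Thus $\omega/g\to\omega\to x$ yields a block.

\medskip\noindent\textbf{Second case.} Suppose that $j\ge1$ and $r>u_j$. Then $\delta>0$ and $r\ge v_j$, so $\rho_j-e\ge r\sigma_{j-1}$. This forces $j\ge2$, as otherwise $\rho_1=\omega_1<e$. By $(*)$ we have $\omega_1\ge\delta u_j$, and hence
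\[
\rho_j-\omega_1\le u_j(\sigma_j-\delta)=gu_j\sigma_{j-1}<g(\rho_j-e).
\]
So $\kappa=(\rho_j-e)/(\rho_j-\omega_1)$ lies in $(1/g,1)$. The state
\[
y=(\kappa\omega_2,\dots,\kappa\omega_j,\,e,\,\omega_{j+1},\dots,\omega_n)
\]
has sum $1$, and $\omega/g\to y$ is a step of type $1$. Delete $e$ from $y$ and append $\alpha r$. This is a short step $y\to x$ of type $j$, with $S(x)=r$. We have $S_i(x)=\rho_{i+1}-e\ge r\sigma_i$ for $j-1\le i<n$, and $(*)$ gives $S_i(x)\ge r\sigma_i$ for smaller $i$. So $\omega/g\to y\to x$ is a block.

In both cases $x_n<\lambda r$, and the bounds on $S_i(x)$, $i\ge1$, are strict if $r$ is none of the $u_j$, $v_j$.
\end{proof}

Assume now that $u_1<v_1$. Then $\delta>0$, and $1<u_{n-1}<v_{n-1}$ by Lemma~\ref{lem:const}. As $1-\sigma_{n-1}=\lambda/v_{n-1}$, we see that
\begin{equation}\label{eq:auto}
S_{n-1}(x)\ge\sigma_{n-1}S(x)\quad\text{implies}\quad x_n<\lambda S(x).
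\end{equation}
Moreover $a_1=\rho_1-\rho_0=\delta+(g-1)\ee$, so $\rho_1=\delta u_1<g\delta<a_2$. Therefore $\omega=(\rho_1,a_2,\dots,a_n)$.

\begin{Lem}\label{lem:long}
If $u_1<v_1$, then $[V_k,U_k]\subset\FF$ for all $k\ge0$.
\end{Lem}

\begin{proof}
Consider the sequences of viable states
\[
\omega=z^{(0)}\to y^{(1)}\to z^{(1)}\to\dots\to z^{(k)}\to y^{(k+1)}
\]
whose steps have types $n$ and $1$ alternately, and such that $z_n^{(i)}\le\lambda S(y^{(i)})$ for $1\le i\le k$. They form a convex set. If these last $k$ inequalities are strict, we get a block of length $S(y^{(k+1)})$: we prefix $\omega/g$, and we subdivide the steps of type $n$, as \eqref{eq:auto} allows.

A first such sequence is given by $y^{(i+1)}=z^{(i)}$ and, for $i\ge1$, $z^{(i)}=\alpha(V_{i-n+1},\dots,V_i)$. Here $S(z^{(i)})=V_i$. By Lemma~\ref{lem:const}(d), the $z^{(i)}$ form a $(\lambda,\alpha)$-bounded chain of short steps. So they are viable and the $k$ inequalities are strict. The last sum is $V_k$.

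For a second one, put $t_i=U_k/(gU_{k-i})$ for $i\ge0$. Then $t_0=1/g$, $t_{k+1}=U_k$, $t_{i+1}\ge gt_i$, and
\begin{equation}\label{eq:t}
t_i\ge\delta(t_i+\dots+t_{i+n-1}).
\end{equation}
Indeed \eqref{eq:t} is an equality for $i\le k$, and follows from $\sigma_n<1$ for $i>k$. Start from $y^{(0)}=\omega/g$. Put $z^{(i)}=Wy^{(i)}$, and raise the last coordinate of $z^{(i)}$ to get $y^{(i+1)}$ with sum $t_{i+1}$. We claim that
\[
S_j(y^{(i)})\ge\delta(t_i+\dots+t_{i+j-1})\qquad(1\le j\le n).
\]
With \eqref{eq:auto}, this shows that $y^{(i)}$ is viable, so that the construction can go on. For $i=0$ the claim follows from \eqref{eq:t} and $(*)$. The induction step is Lemma~\ref{lem:W}(a) for $j<n$, and \eqref{eq:t} for $j=n$. The last sum is $U_k$.

Convex combinations with positive weight on the first sequence give blocks of all lengths in $[V_k,U_k)$. We conclude by Lemma~\ref{lem:blocks}(a).
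\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{First case: $\lambda=+\infty$.} Let $T\in[1,+\infty]$. Choose real numbers $T_k\ge1$ with supremum $T$, each value being taken infinitely often. Choose also $\alpha_k\in[1/n,1)$ tending to $\alpha$, and put
\[
y^{(k)}=c_k\Big(\frac{1-\alpha_k}{n-1},\dots,\frac{1-\alpha_k}{n-1},\alpha_k\Big)\qquad(k\ge1),
\]
where $c_1=1$ and $c_{k+1}$ is so large that $y_1^{(k+1)}\ge kc_kT_k$. From $y^{(k)}$, make a step of type $n$ to a state with sum $c_kT_k$, and then a step of type $1$ to $y^{(k+1)}$. This chain has $\lambda=+\infty$ and $\hl=\alpha$.

For each $\mu$, the steps of type $1$ are eventually $\mu$-good, while the $k$-th step of type $n$ is not $\mu$-good if $T_k\le\mu$. So the runs ending in the $k$-th stage have length at most $\alpha T_k/\alpha_k$, with equality if $T_k\le\mu$. By \eqref{eq:length}, $T\in\FF$.

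\medskip\noindent\textbf{Second case: $\lambda<+\infty$ and $\ee=0$.} Take a chain with exponents $\lambda,\alpha$, and let $\mu<\lambda$. If $g=1$, all steps are eventually $\mu$-good, so $\lm=\hl$. If $g>1$, then $\delta=\rho_1>0$, $u_{n-1}=1$ and $v_{n-1}=g$. We apply \eqref{eq:v} and \eqref{eq:u} to tails of the chain, with parameters tending to $(\lambda,\alpha)$. By \eqref{eq:v}, the steps of type $<n$ satisfy $S(x')\ge(g-o(1))S(x)$, and so $x'_n\ge(\lambda-o(1))S(x)$. They are thus eventually $\mu$-good. Hence $S_{n-1}$ is constant after the initial step of each late $\mu$-run. By \eqref{eq:u}, these runs have length at most $1+o(1)$. So $\FF=\{1\}$.

\medskip\noindent\textbf{Third case: $\lambda<+\infty$ and $\ee>0$.}

(a) Apply Lemma~\ref{lem:blocks} to the block $\omega/g\to\omega$. It shows that $\FF$ contains $1$, $g$, $+\infty$, and all powers of the numbers of some interval $(g_0,g)$. So $\FF$ contains a neighbourhood of $+\infty$. The rest follows from Lemmas~\ref{lem:gap1} and~\ref{lem:short}.

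(b) The condition is necessary by (a) and Lemma~\ref{lem:const}(a). If it holds, all the intervals $(u_j,v_j)$ are empty, by Lemma~\ref{lem:const}(b). By Lemma~\ref{lem:short}, Lemma~\ref{lem:blocks}(b) then applies to all but finitely many $r\in(1,g)$. So the lengths of blocks are dense in $[1,+\infty)$, and Lemma~\ref{lem:blocks}(a) gives $\FF=[1,+\infty]$.

(c) If $n=2$ and $u_1\ge v_1$, all the intervals $(U_k,V_{k+1})$ are empty by Lemma~\ref{lem:const}(d), and (b) applies. In the other cases $u_1<v_1$. Let $T\in[1,+\infty)$ lie in none of these intervals. The least $k\ge0$ with $T\le U_k$ satisfies $T\ge V_k$, so $T\in\FF$ by Lemma~\ref{lem:long}.

Conversely, consider a run as in Section~\ref{sec:runs}, with $\eta$ small. A step of type $j$ with $1<j<n$ would give $v_j\lesssim u_{j-1}$ by \eqref{eq:v} and \eqref{eq:u}, contrary to Lemma~\ref{lem:const}(c). Since $u_{n-1}<v_{n-1}$, the initial step does not have type $n$, by Lemma~\ref{lem:gap1}. So Lemma~\ref{lem:gap2} applies, and $\FF$ misses each $(U_k,V_{k+1})$. \qed

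\subsection{Proof of Theorem~\ref{thm:three}}

Here $1<u_2<v_2\le u_1<v_1<g$, by Lemma~\ref{lem:const}. We record the identities
\begin{equation}\label{eq:three}
\delta u_1=\rho_1=1-\alpha-\frac\alpha g,\qquad\delta u_2=\frac{1-\alpha}{1+g},\qquad v_1=\frac{\alpha(1+g)}{g(1-\alpha)},\qquad v_2=\frac{\alpha}{1-\alpha-\delta}.
\end{equation}
They give $\alpha(1+v_2)=(1-\alpha)gv_2$ and $V^*\le gv_2\le V_2$. Theorem~\ref{thm:main}(a) describes $\FF\cap[1,g]$, so we only consider larger values.

\medskip\noindent\textbf{Forbidden values.} Take a run as in Section~\ref{sec:runs}. By Lemma~\ref{lem:gap1}, its initial step has type $1$. If it has no step of type $2$, Lemma~\ref{lem:gap2} applies. If it has no further step of type $1$, then $T\lesssim u_1<g\le U_1$ by \eqref{eq:u}. Otherwise it contains two non-initial steps $y\to y'$ and $z\to z'$, in this order, of types $1,2$ or $2,1$, and separated only by steps of type $3$. Note that $R_2(y)=y_3\ge\alpha$.

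For the types $1,2$, inequalities \eqref{eq:v} and \eqref{eq:S} give
\begin{equation}\label{eq:12}
v_2S(y')\lesssim S(z')\quad\text{and}\quad\delta S(z')\lesssim z'_1=y'_1\lesssim(1-\alpha)S(y')-y_3 .
\end{equation}
Hence $T\ge S(z')\gtrsim V^*$. For the types $2,1$, they give $S(y')\gtrsim v_2$ and
\[
(1-\alpha)S(z')\gtrsim R_1(z)\ge y_3+y'_3\gtrsim\alpha(1+v_2).
\]
Hence $T\gtrsim gv_2\ge V^*$. In all cases $T\lesssim U_1$ or $T\gtrsim V^*$, so $\FF$ misses $(U_1,V^*)$.

Suppose moreover that $v_2=u_1$, so that $\delta v_2=\rho_1$. For the types $1,2$, we deduce from \eqref{eq:12} and $y_3\gtrsim\alpha S(y)$ that $S(y')\gtrsim gS(y)$. For the types $2,1$, we have $z_1=y_1\lesssim\rho_1S(y)\lesssim\delta S(z)$, and \eqref{eq:S} gives $S(z')\gtrsim gS(z)$. These estimates do not use the value of $\mu=\lambda-\eta$. So, for fixed $\mu$, their errors tend to $0$ along the chain. The step of type $1$ would then eventually be $\mu$-good, which is impossible for a non-initial step. Therefore $\FF$ misses $(U_k,V_{k+1})$ for each $k\ge1$. With Lemma~\ref{lem:long}, this settles the case $v_2=u_1$.

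\medskip\noindent\textbf{Attained values.} Let $v_2<u_1$. By Lemma~\ref{lem:long}, $\FF$ contains $[g,U_1]$. It remains to prove that $[V^*,+\infty)\subset\FF$. We have $\omega=(\rho_1,\alpha/g,\alpha)$. Put
\[
b(r)=\big((1-\alpha)r-\alpha,\ \alpha,\ \alpha r\big),\qquad r^*=\frac{V^*}{v_2},\qquad r_0=\frac{\rho_1+\alpha}{1-\alpha}.
\]
Then $b(g)=g\omega$, and $\omega\to b(r)$ is a short step of type $1$ for $v_1\le r<g$. From \eqref{eq:three} and $u_2<v_2<u_1$ we get $v_1<r^*<g$. Also $r_0$ is a weighted mean of $u_1$ and $v_2$, so $v_2<r_0<u_1$.

For $r^*\le r<g$, put $T=(r-\alpha)/(1-\alpha)$ and consider
\[
\omega/g\to\omega\to b(r)\to x=\big((1-\alpha)r-\alpha,\ \alpha r,\ \alpha T\big).
\]
We have $S(x)=T$. The last step has type $2$, and it is short because $1<T/r<r_0<g$. For $r=r^*$ we find $T=V^*$ and $x_1=\delta T$. Since $x_1/T$ increases with $r$, the state $x$ is viable. We obtain blocks of all lengths in $[V^*,gr_0)$.

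For $r_0\le r<u_1$ and $1\le f<u_2$, consider
\[
\omega/g\to\omega\to y=\big(\rho_1,\ (1-\alpha)r-\rho_1,\ \alpha r\big)\to r\,b(\tilde g)\to x,
\]
where $\tilde g<g$ is close to $g$, the last step has type $3$, and $S(x)=rgf$. We have
\[
\alpha\le y_2<(1-\alpha-\delta)r=rg\rho_1<\alpha r .
\]
So the second and third steps are short steps of types $2$ and $1$. The first two coordinates of $x$ are close to those of $rg\omega$, and $f<u_2<u_1$. With \eqref{eq:auto}, this shows that $x$ is viable and that the last step can be subdivided. We obtain blocks of all lengths in $[gr_0,gu_1u_2)$.

By Lemmas~\ref{lem:long} and~\ref{lem:const}(d), it now suffices to check that $V_2\le gu_1u_2$ and $V_3\le U_2$. Put $\zeta=\ee/\delta$ and $M=a_1/\delta$. Then
\[
M=1+(g-1)\zeta,\qquad u_1=1+g\zeta,\qquad u_2=1+\frac{g^2\zeta}{1+g},\qquad u_1v_2=u_2v_1=gM .
\]
The arithmetic mean of $u_1,u_1,M,1$ is at most $u_2$, so $u_2^4\ge u_1^2M$. Since $u_1>v_2$, we deduce that $u_2^2\ge v_2$ and $u_2^4\ge gM^2$. Equivalently, $v_1\le u_1u_2$ and $v_1^2\le gu_2^2$. Finally, the recurrences and Lemma~\ref{lem:const}(d) give $V_2\le gv_1$, $V_3\le gv_1^2$ and $U_2\ge g^2u_2^2$. The two inequalities follow. \qed

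\subsection{Proofs of Theorems~\ref{thm:pairs} and~\ref{thm:two} and of Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
The conditions on $(\lambda,\ell)$ are necessary by \eqref{eq:MM}, since $\lm\le\hl$ and $\FF(1/n,1/n)=\{1\}$. The latter equality also shows that $(1/n,1/n)$ is attained. Now let $(\lambda,\ell)$ satisfy the displayed conditions. If $\ell\ge1/n$, then \eqref{eq:MM} holds with $\alpha=\ell$, and $1\in\FF(\lambda,\ell)$ by Theorem~\ref{thm:main}.

If $\ell<1/n$, we take $\alpha=1/n$ and show that $\FF=[1,+\infty]$. This is clear if $\lambda=+\infty$. Otherwise $\ee>0$, and Bernoulli's inequality gives $n\delta=1-(n-1)(g-1)\le g^{1-n}$. So $g\sigma_j\le j/n\le\rho_j$ for $j<n$. Hence $u_j\ge g\ge v_j$, and Theorem~\ref{thm:main}(b) applies.

The assertion on $(\hl,\lm)$ follows from the case $\lambda=+\infty$ of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
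Let $n=2$ and $\lambda<+\infty$. Then $\ee=0$ means $\lambda=\alpha^2/(1-\alpha)$, and $\delta>0$ means $\lambda<\alpha/(1-\alpha)$. In the latter case
\[
V_k=\Big(\frac\alpha{1-\alpha}\Big)^k\quad\text{and}\quad U_k=\frac1g\Big(\frac{\alpha}{\lambda(1-\alpha)}-1\Big)^{-k-1}\qquad(k\ge0).
\]
The complement of $\bigcup_k(U_k,V_{k+1})$ in $[1,+\infty)$ is $\bigcup_k[V_k,U_k]$ when $\ee>0$. So the result is Theorem~\ref{thm:main}, written in terms of $\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Fix $g>1$, and let $\alpha$ increase to the value for which $\ee=0$. Then $\delta$ has a positive limit, $u_j\to1$, $v_j\to g$, and $U_k,V_k\to g^k$ for each $k$. By Theorem~\ref{thm:main}(c), the number of connected components of $\FF$ tends to infinity. But the fibres of a semi-algebraic set under a projection have a bounded number of components. Moreover $g\in\FF$ as long as $\ee>0$, whereas $\FF=\{1\}$ at the limit. So the spectrum is not closed.
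\end{proof}

\section{Final remarks and open questions}\label{sec:final}

By Theorem~\ref{thm:pairs}, there are points with $\hl=1$ and $\lm=0$. So the spectrum of $\hl-\lm$ is $[0,1]$ for every $n\ge2$, as Po\"els expected for $n=2$ \cite[\S5]{Po}.

For $n\ge4$, it remains to find $\FF\cap(g,+\infty)$ when $v_2\le u_1$ and $u_{\lfloor n/2\rfloor}<v_{\lfloor n/2\rfloor}$. In that range a run may combine steps of several types between $2$ and $n-1$. Is $\FF$ still a finite union of closed intervals?

We have not addressed the question of \cite[\S5]{Po} on the Hausdorff dimension of the level sets of $\lm$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{Fi} S.~Fischler. Palindromic prefixes and diophantine approximation. {\em Monatsh. Math.}, 151:11--37, 2007.

\bibitem{La} M.~Laurent. Exponents of Diophantine approximation in dimension two. {\em Canad. J. Math.}, 61:165--189, 2009.

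\bibitem{MM} A.~Marnat and N.~G.~Moshchevitin. An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation. {\em Mathematika}, 66:818--854, 2020.

\bibitem{NPR} N.~A.~V.~Nguyen, A.~Po\"els and D.~Roy. A transference principle for simultaneous rational approximation. {\em J. Th\'eor. Nombres Bordeaux}, 32:387--402, 2020.

\bibitem{Po} A.~Po\"els. A new exponent of simultaneous rational approximation. {\em Acta Arith.}, 192:165--179, 2020.

\bibitem{RR1} M.~Rivard-Cooke and D.~Roy. Counter-examples in parametric geometry of numbers. {\em Acta Arith.}, 196:303--323, 2020.

\bibitem{RR2} M.~Rivard-Cooke and D.~Roy. Best versus uniform Diophantine approximation. arXiv:2504.03106, 2025.

\bibitem{Ro1} D.~Roy. On Schmidt and Summerer parametric geometry of numbers. {\em Ann. of Math.}, 182:739--786, 2015.

\bibitem{Ro2} D.~Roy. Spectrum of the exponents of best rational approximation. {\em Math. Z.}, 283:143--155, 2016.

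\bibitem{Ro3} D.~Roy. On the topology of Diophantine approximation spectra. {\em Compos. Math.}, 153:1512--1546, 2017.

\bibitem{SS} W.~M.~Schmidt and L.~Summerer. Diophantine approximation and parametric geometry of numbers. {\em Monatsh. Math.}, 169:51--104, 2013.

\end{thebibliography}

\end{document}
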